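\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz-cd}
\usepackage[margin=3.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathfrak X}
\newcommand{\Xint}{\mathfrak X^{\mathrm{int}}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\PerM}{\mathrm{PerM}_{\mathfrak X}(Q)}
\newcommand{\dist}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\define}[1]{\textbf{#1}}
\DeclareMathOperator{\coker}{coker}
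\DeclareMathOperator{\im}{im}

\title{Amplitudes from nonzero structure maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Amplitudes measure the size of persistence modules and give rise to distances between them. Giunti, Nolan, Otter, and Waas classified the quasi-simple and the additive amplitudes on finitely encoded modules, and determined when an amplitude distance separates isomorphism classes. We give short, self-contained proofs of these three theorems in their original generality. Over a finite poset, we construct a quasi-simple amplitude as a maximum over the nonzero structure maps of a module, and we use uniqueness to pass to arbitrary posets. For the separation theorem, we show that, on a suitable finite set, both ends of a span of small cost are isomorphic to the image of one shift map of its apex.
\end{abstract}

\section{Introduction}

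Persistent homology turns a data set into a module over a poset. To use such modules in practice, one needs to say how large they are and how far apart two of them lie. With one parameter, both can be read off a barcode. With several parameters, no comparable description is available \cite{CZ09}, and sizes and distances have to be defined directly on modules.

The noise systems of \cite{SCL17} and the essentially equivalent amplitudes of Giunti, Nolan, Otter, and Waas \cite{GNOW24} serve this purpose. There are three main theorems about amplitudes in \cite{GNOW24}. Quasi-simple amplitudes correspond to directed diameters (Thm.~5.11), additive amplitudes correspond to contents (Thm.~5.18), and, under topological hypotheses, an amplitude induces a metric exactly when it vanishes only on the zero module (Thm.~6.4).

The first theorem extends the classification of simple noise systems by contours \cite[Thm.~9.6]{GC17}, recently revisited in \cite{ACK26}. The third has analogues for interleaving distances \cite{Les15,PSW21,BGS26} and for contour distances \cite{ACK26}. These works concern finitely presented modules or particular distances. For the three theorems in their stated generality, the only proofs we know are the original ones.

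Here we give simpler proofs. Sections~\ref{S:amp} and~\ref{S:mod} collect the definitions and the tools. Among these is a reduction to finite posets due to Waas \cite{Waa24}, on which \cite{GNOW24} also relies, and which we prove in a few lines. No result from the literature is assumed.

In Section~\ref{S:class} we prove the two classifications. The original proof of the quasi-simple one defines the amplitude by a supremum over interval submodules. It then shows that submodules, quotients, and subquotients give the same supremum, using upset presentations \cite{Mil20}, duality, and a dictionary between intervals and modules. We start instead from a maximum over nonzero structure maps, a formula which appears in \cite[Prop.~5.4]{GNOW24} as a property of a given amplitude. Taken as a construction, it makes both monotonicity axioms and the rule for direct sums immediate, and uniqueness shows that it does not depend on the encoding. For the additive classification, which we include for completeness, our proof is a condensed form of the original argument.

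In Section~\ref{S:disc} we prove the separation theorem. As in \cite{GNOW24}, we test isomorphism on a finite set and move this set slightly along the diagonal. The original proof goes on to analyze a pushout, after transporting the amplitude to subposets by extension by zero. We replace these steps by a four-line computation of an image (Lemma~\ref{L:image}). Images of shift maps are familiar as smoothings \cite{CdSGO16}, and kernels and cokernels killed by a shift are central to \cite{BL15}.

\section{Amplitudes and span metrics}\label{S:amp}

\begin{definition}
An \define{amplitude} on an abelian category assigns to each object $A$ a value $\alpha(A)\in[0,\infty]$, in such a way that $\alpha(0)=0$ and
\[
\max\{\alpha(A),\alpha(C)\}\leq\alpha(B)\leq\alpha(A)+\alpha(C)
\]
for each short exact sequence $0\to A\to B\to C\to0$. It is \define{additive} if the second inequality is always an equality, \define{quasi-simple} if $\alpha(A\oplus B)=\max\{\alpha(A),\alpha(B)\}$ for all $A$ and $B$, and \define{strict} if it vanishes only on zero objects.
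\end{definition}

\begin{definition}
The \define{cost} of a morphism $f$ is $c_\alpha(f)\coloneqq\alpha(\ker f)+\alpha(\coker f)$. The \define{span metric} of $\alpha$ is
\[
\dist_\alpha(A,B)\coloneqq\inf\{c_\alpha(f)+c_\alpha(g)\mid A\xleftarrow{\,f\,}L\xrightarrow{\,g\,}B\}.
\]
\end{definition}

We recall from \cite{SCL17,GNOW24} why $\dist_\alpha$ is an extended pseudometric on isomorphism classes. Only the triangle inequality needs an argument. The exact sequences
\[
0\to\ker f\to\ker gf\to\ker g,\qquad \coker f\to\coker gf\to\coker g\to0
\]
give $c_\alpha(gf)\leq c_\alpha(f)+c_\alpha(g)$. Base change does not increase cost, since it preserves the kernel and replaces the cokernel by a subobject. Hence composing two spans by a pullback costs at most the sum of their costs.

\section{Persistence modules and finite encodings}\label{S:mod}

\begin{notation}
We fix a field $\F$ and write $\Vect$ for its finite-dimensional vector spaces. A \define{module} over a poset $Q$ is a functor $M\colon Q\to\Vect$, with structure maps $M(x\leq y)$. An \define{interval} is an intersection of an upset and a downset; it may be empty or disconnected. We write $[x,y]=\{z\mid x\leq z\leq y\}$. The module $\F[I]$ equals $\F$ on the interval $I$, with identity maps, and is zero elsewhere. Upsets of $I$ give submodules of $\F[I]$, and downsets of $I$ give quotients. Connectedness always refers to finite zigzags of comparable elements. We use the conventions $\max\emptyset=0$ and $0\cdot\infty=0$.
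\end{notation}

\begin{definition}
A \define{connective encoding structure} on $Q$ is an algebra $\X$ of subsets of $Q$ whose set of intervals $\Xint$ has the following properties:
\begin{enumerate}
\item each member of $\X$ is a finite union of members of $\Xint$;
\item each $I\in\Xint$ has the form $U\setminus V$ for upsets $U,V\in\X$;
\item each $I\in\Xint$ has finitely many connected components, and they belong to $\X$.
\end{enumerate}
An \define{$\X$-map} is an order-preserving map $e\colon Q\to P$ to a finite poset whose fibers lie in $\X$. An \define{encoding} of $M$ is an isomorphism $M\cong e^*M'\coloneqq M'\circ e$, with $e$ an $\X$-map and $M'$ a module over $P$. The modules admitting an encoding form the full subcategory $\PerM$ of $\Vect^Q$.
\end{definition}

From now on, $\X$ is a connective encoding structure on $Q$. On a finite poset $P$ we use the structure of all subsets, whose category is $\Vect^P$.

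Pullback is exact, and $e^*\F[J]=\F[e^{-1}J]$. An interval $I=U\setminus V$ as above is a fiber of the $\X$-map $Q\to\{0<1\}^2$ given by the indicator functions of $U$ and $V$, so $\F[I]\in\PerM$. Finitely many $\X$-maps all factor through their product, which is again an $\X$-map. In particular, finitely many modules have a common encoding map.

\begin{definition}
An order-preserving map $e\colon S\to P$ is \define{tight} if its fibers are nonempty and connected, and the relations $e(x)\leq e(y)$ with $x\leq y$ generate the order of $P$.
\end{definition}

\begin{lemma}[{\cite[Prop.~3.6 and Lem.~3.7]{Waa24}}]\label{L:tight}
Pullback along a tight map is fully faithful. Every $\X$-map factors through a tight $\X$-map.
\end{lemma}

\begin{proof}
Let $e$ be tight and $\varphi\colon e^*M\to e^*N$ a morphism. If $x\leq y$ lie in one fiber, the structure maps between them are identities, so $\varphi_x=\varphi_y$. Thus $\varphi_x=\psi_{e(x)}$ for a unique family of maps $\psi_a\colon M_a\to N_a$. This family is natural for the generating relations, hence for all relations.

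Given an $\X$-map $f$, let $P$ be the finite set of components of its fibers, and $e\colon Q\to P$ the projection. Give $P$ the preorder generated by $e(x)\leq e(y)$ for $x\leq y$. A cycle of generating relations stays within one fiber of $f$, where comparable points lie in the same component. So the cycle is constant, and $P$ is a poset. By construction, $e$ is a tight $\X$-map through which $f$ factors.
\end{proof}

\begin{corollary}\label{C:abelian}
The category $\PerM$ is an abelian subcategory of $\Vect^Q$. Up to isomorphism, each of its short exact sequences is the pullback of a short exact sequence along an $\X$-map.
\end{corollary}

\begin{proof}
Given finitely many modules, choose a common tight encoding map $e$. All morphisms between them descend along $e$. The functor $e^*$ is exact, and it reflects exactness because $e$ is surjective.
\end{proof}

\begin{lemma}\label{L:cyclic}
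Let $M\in\PerM$.
\begin{enumerate}
\item $M$ is the sum of finitely many submodules of the form $\F[I]$ with $I\in\Xint$.
\item If $M(x\leq y)\neq0$, then $\F[I]\hookrightarrow M$ for some $I\in\Xint$ containing $[x,y]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $M\cong e^*M'$. A vector $v\in M'_a$ generates a submodule isomorphic to $\F[J_v]$, where $J_v=\{b\geq a\mid M'(a\leq b)v\neq0\}$ is a downset of $\{b\mid b\geq a\}$. Hence $\F[e^{-1}J_v]\hookrightarrow M$. For the first claim, let $v$ run through bases of all the spaces $M'_a$. For the second, take $v\in M'_{e(x)}$ with nonzero image in $M'_{e(y)}$.
\end{proof}

\section{Classifications of amplitudes}\label{S:class}

Both classifications describe an amplitude $\alpha$ on $\PerM$ through its \define{function on intervals}
\[
\mu_\alpha\colon\Xint\to[0,\infty],\qquad\mu_\alpha(I)\coloneqq\alpha(\F[I]).
\]

\subsection{Quasi-simple amplitudes}

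We first check that a quasi-simple amplitude is determined by $\mu_\alpha$. We then construct amplitudes over finite posets, and finally glue them.

\begin{definition}
A \define{directed diameter} is a function $\mu\colon\Xint\to[0,\infty]$ such that, for all $I,I_0,I_1\in\Xint$:
\begin{itemize}
\item[(D1)] $\mu(\emptyset)=0$;
\item[(D2)] $\mu(I_0)\leq\mu(I)$ if $I_0\subseteq I$;
\item[(D3)] $\mu(I)\leq\mu(I_0)+\mu(I_1)$ if $I=I_0\cup I_1$, with $I_0$ a downset and $I_1$ an upset of $I$;
\item[(D4)] $\mu(I)=\max\{\mu(I_0),\mu(I_1)\}$ if $I=I_0\cup I_1$, with $I_0,I_1$ both upsets or both downsets of $I$.
\end{itemize}
\end{definition}

\begin{lemma}\label{L:unique}
For any amplitude $\alpha$ on $\PerM$, the function $\mu_\alpha$ satisfies \textup{(D1)--(D3)}. If $\alpha$ is quasi-simple, then $\mu_\alpha$ is a directed diameter and
\begin{equation}\label{E:sup}
\alpha(M)=\sup\{\mu_\alpha(I)\mid I\in\Xint,\ \F[I]\hookrightarrow M\}.
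\end{equation}
\end{lemma}

\begin{proof}
Property (D1) is clear. For (D2), write $I_0=U\setminus V$ with upsets $U,V\in\X$; then $\F[I_0]$ is a quotient of the submodule $\F[I\cap U]$ of $\F[I]$. For (D3), use the inclusion $I\setminus I_1\subseteq I_0$ and the exact sequence $0\to\F[I_1]\to\F[I]\to\F[I\setminus I_1]\to0$.

Suppose that $\alpha$ is quasi-simple. In (D4), the module $\F[I]$ is a quotient or a submodule of $\F[I_0]\oplus\F[I_1]$. This gives one inequality, and (D2) gives the other. By Lemma~\ref{L:cyclic}(1), $M$ is a quotient of a finite direct sum of its interval submodules. This gives $\leq$ in \eqref{E:sup}, and monotonicity gives $\geq$.
\end{proof}

\begin{proposition}\label{P:finite}
Let $\nu$ be a directed diameter on the intervals of a finite poset $P$. Then
\[
\alpha(M)\coloneqq\max\{\nu([a,b])\mid a\leq b,\ M(a\leq b)\neq0\}
\]
is a quasi-simple amplitude on $\Vect^P$ with $\mu_\alpha=\nu$.
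\end{proposition}

\begin{proof}
An interval $J$ is the union of its upsets $\{b\in J\mid b\geq a\}$ for $a\in J$, and each of these is the union of its downsets $[a,b]$. By (D1) and repeated use of (D4),
\begin{equation}\label{E:segments}
\nu(J)=\max\{\nu([a,b])\mid a\leq b\text{ in }J\}.
\end{equation}
The right-hand side is $\alpha(\F[J])$, so $\mu_\alpha=\nu$ and $\alpha(0)=0$.

A structure map that vanishes in a module also vanishes in its submodules and quotients, so $\alpha$ is monotone. A structure map of $M\oplus N$ is nonzero exactly when it is nonzero in $M$ or in $N$, so $\alpha(M\oplus N)=\max\{\alpha(M),\alpha(N)\}$.

For subadditivity, let $A\subseteq B$ be a submodule and suppose that $B(a\leq b)v\neq0$. For $c\in[a,b]$, the vector $v_c=B(a\leq c)v$ is nonzero. Split $[a,b]$ into the upset $U=\{c\in[a,b]\mid v_c\in A_c\}$ and the complementary downset $D$. The vectors $v_c$ show that $A(c\leq d)\neq0$ for $c\leq d$ in $U$, and that $(B/A)(c\leq d)\neq0$ for $c\leq d$ in $D$. By (D3) and \eqref{E:segments},
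\[
\nu([a,b])\leq\nu(U)+\nu(D)\leq\alpha(A)+\alpha(B/A).
\]
Taking the maximum over such pairs $a\leq b$ gives $\alpha(B)\leq\alpha(A)+\alpha(B/A)$.
\end{proof}

\begin{theorem}[{\cite[Thm.~5.11]{GNOW24}}]\label{T:quasi}
The map $\alpha\mapsto\mu_\alpha$ is a bijection from the quasi-simple amplitudes on $\PerM$ to the directed diameters on $\Xint$. Its inverse sends $\mu$ to the amplitude
\[
M\longmapsto\sup\{\mu(I)\mid I\in\Xint,\ \F[I]\hookrightarrow M\}.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{L:unique}, only surjectivity remains. Let $\mu$ be a directed diameter. For each $\X$-map $e\colon Q\to P$, the function $J\mapsto\mu(e^{-1}J)$ is a directed diameter on $P$, because preimages preserve intervals, unions, and relative upsets and downsets. Let $\alpha_e$ be the amplitude that Proposition~\ref{P:finite} associates with it.

If $\pi\colon P\to P'$ is an order-preserving map of finite posets, then $\alpha_e\circ\pi^*$ and $\alpha_{\pi e}$ are quasi-simple amplitudes on $\Vect^{P'}$ with the same function on intervals. By Lemma~\ref{L:unique}, they are equal.

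Now put $\alpha(M)\coloneqq\alpha_e(M')$ for an encoding $M\cong e^*M'$. Given two encodings $e_1^*M_1\cong M\cong e_2^*M_2$, use Lemma~\ref{L:tight} to write $e_i=\pi_ie$ with $e$ a tight $\X$-map. Then $\pi_1^*M_1\cong\pi_2^*M_2$, and hence
\[
\alpha_{e_1}(M_1)=\alpha_e(\pi_1^*M_1)=\alpha_e(\pi_2^*M_2)=\alpha_{e_2}(M_2).
\]
So $\alpha$ is well defined. Each short exact sequence, each pair of modules, and each interval in $\Xint$ is pulled back along some $\X$-map. Therefore $\alpha$ is a quasi-simple amplitude with $\mu_\alpha=\mu$.
\end{proof}

\subsection{Additive amplitudes}

A \define{content} on $\X$ is a function $m\colon\X\to[0,\infty]$ that vanishes on $\emptyset$ and is additive on finite disjoint unions. The integral of the Hilbert function of $M\cong e^*M'$ is
\begin{equation}\label{E:integral}
\int\dim M\,dm\coloneqq\sum_{k\geq1}k\,m(\{x\mid\dim M_x=k\})=\sum_{a\in P}\dim M'_a\cdot m(e^{-1}(a)).
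\end{equation}

\begin{theorem}[{\cite[Thm.~5.18]{GNOW24}}]\label{T:additive}
If $\alpha$ is an additive amplitude on $\PerM$, then $\mu_\alpha$ extends uniquely to a content on $\X$. This defines a bijection from additive amplitudes to contents, whose inverse sends $m$ to $M\mapsto\int\dim M\,dm$.
\end{theorem}

\begin{proof}
For a content $m$, formula \eqref{E:integral} and Corollary~\ref{C:abelian} show that the integral is an additive amplitude. Its value on $\F[I]$ is $m(I)$.

Conversely, let $\alpha$ be additive. Over a finite poset, a line at a maximal point of the support of a module is a submodule. So $M'$ has a composition series in which $\F[\{a\}]$ occurs $\dim M'_a$ times, and pulling it back gives
\begin{equation}\label{E:series}
\alpha(e^*M')=\sum_{a\in P}\dim M'_a\cdot\mu_\alpha(e^{-1}(a)).
\end{equation}
Since any two modules have a common encoding map, $\alpha(M)$ depends only on the function $\dim M$.

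Each $S\in\X$ is a finite union of members of $\Xint$, hence a disjoint union of fibers of one $\X$-map. This shows that $\mu_\alpha$ has at most one extension to a content. It also provides a module whose Hilbert function is the indicator of $S$, namely the direct sum of the interval modules of those fibers. Let $m(S)$ be the amplitude of any module with this Hilbert function. Then $m$ extends $\mu_\alpha$, and taking direct sums shows that it is a content. By \eqref{E:integral} and \eqref{E:series}, $\alpha(M)=\int\dim M\,dm$.
\end{proof}

\section{Discriminativity of span metrics}\label{S:disc}

We now ask whether modules at distance zero are isomorphic. Here $Q$ is a subset of $\R^n$ with the coordinatewise order. We write $\one=(1,\dots,1)$ and $[p,q)=\{x\in Q\mid p_i\leq x_i<q_i\text{ for all }i\}$.

\begin{definition}
The set $Q$ is \define{locally open above} if each $x\in Q$ has a neighborhood in $\R^n$ whose points $y\geq x$ all belong to $Q$.
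\end{definition}

\begin{theorem}[{\cite[Thm.~6.4]{GNOW24}}]\label{T:strict}
Let $Q\subseteq\R^n$ be locally open above. Suppose that the upsets in $\X$ are closed in $Q$, and that $[p,q)\in\X$ for all $p,q\in Q$. Then an amplitude $\alpha$ on $\PerM$ is strict if and only if $\dist_\alpha$ is an extended metric on isomorphism classes.
\end{theorem}

The original statement also assumes that $\X$ contains the unbounded intervals $[p,\infty)$ and $(-\infty,q)$, which we do not use. The algebraic part of the proof is the following lemma.

\begin{lemma}\label{L:image}
Consider a commutative diagram of modules over a poset
\[
\begin{tikzcd}
L^0\arrow[r]\arrow[d,"f^0"']&L^1\arrow[r,"\lambda"]\arrow[d,"f^1"']&L^2\arrow[d,"f^2"]\\
M^0\arrow[r,"\cong"]&M^1\arrow[r,"\cong"]&M^2.
\end{tikzcd}
\]
If the induced maps $\coker f^0\to\coker f^1$ and $\ker f^1\to\ker f^2$ are zero, then $M^1\cong\im\lambda$.
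\end{lemma}

\begin{proof}
The map on cokernels is surjective and zero, so $f^1$ is surjective. The hypothesis on kernels says that $\ker f^1\subseteq\ker\lambda$. The reverse inclusion holds because $M^1\to M^2$ is injective. Thus $M^1\cong L^1/\ker\lambda\cong\im\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:strict}]
The span $M\xleftarrow{\mathrm{id}}M\to0$ has cost $\alpha(M)$, so $\alpha$ is strict if $\dist_\alpha$ is a metric. Conversely, let $\alpha$ be strict and $\dist_\alpha(M,N)=0$. By Lemma~\ref{L:tight}, we may assume that $M=e^*M'$ and $N=e^*N'$ for a tight $\X$-map $e\colon Q\to P$.

Choose a finite set $S\subseteq Q$ such that $e|_S\colon S\to P$ is still tight. To do so, take one pair $x\leq y$ over each relation of $P$ that has such a lift, including the relations $a\leq a$. Then join the chosen points of each fiber by zigzags within that fiber.

For $s\in S$, the set $\{x\mid e(x)\not\leq e(s)\}$ is an upset in $\X$, so it is closed, and it misses $s$. Since $Q$ is locally open above and $e$ preserves order, we get $s+t\one\in Q$ and $e(s+t\one)=e(s)$ for all small $t\geq0$. Fix $\eps>0$ such that this holds for all $s\in S$ and $t\leq2\eps$. Put $s^i=s+i\eps\one$ for $i=0,1,2$.

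For a module $W$ over $Q$, let $W^i$ be the module $s\mapsto W_{s^i}$ over $S$. The functors $W\mapsto W^i$ are exact, and the structure maps of $W$ give natural morphisms $W^0\to W^1\to W^2$. For $W=M$ these are the identity of $(e|_S)^*M'$, and likewise for $N$.

The finitely many intervals $[s^i,s^{i+1})$, for $s\in S$ and $i=0,1$, are nonempty and lie in $\X$. By strictness, there is $\delta>0$ such that $\mu_\alpha$ is at least $\delta$ on all of them. If $W\in\PerM$ and $W(s^i\leq s^{i+1})\neq0$, then Lemma~\ref{L:cyclic}(2) and (D2) give $\alpha(W)\geq\delta$. So $W^0\to W^1$ and $W^1\to W^2$ vanish whenever $\alpha(W)<\delta$.

Take a span $M\leftarrow L\to N$ of cost less than $\delta$. The last observation applies to both of its kernels and both of its cokernels. Applying Lemma~\ref{L:image} to each leg, we obtain
\[
(e|_S)^*M'\;\cong\;\im(L^1\to L^2)\;\cong\;(e|_S)^*N'.
\]
Since $(e|_S)^*$ is fully faithful by Lemma~\ref{L:tight}, we have $M'\cong N'$, and hence $M\cong N$.
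\end{proof}

\begin{remark}
The number $\delta$ was chosen using only $e$ and $\alpha$. For a strict amplitude, all non-isomorphic modules encoded by $e$ are therefore at distance at least $\delta$ from one another, whatever their dimensions.
\end{remark}

\begin{thebibliography}{CdSGO16}

\bibitem[ACK26]{ACK26}
J.~Agerberg, W.~Chach\'olski, and C.~Kapatsori.
Choosing the geometry: valuations, norms, and contours.
arXiv:2608.14915, 2026.

\bibitem[BGS26]{BGS26}
U.~Bauer, C.~Gusel, and L.~Scoccola.
A metrically complete and Krull--Schmidt space of multiparameter persistence modules.
arXiv:2603.12049, 2026.

\bibitem[BL15]{BL15}
U.~Bauer and M.~Lesnick.
Induced matchings and the algebraic stability of persistence barcodes.
\emph{J. Comput. Geom.} 6 (2015), 162--191.

\bibitem[CZ09]{CZ09}
G.~Carlsson and A.~Zomorodian.
The theory of multidimensional persistence.
\emph{Discrete Comput. Geom.} 42 (2009), 71--93.

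\bibitem[CdSGO16]{CdSGO16}
F.~Chazal, V.~de~Silva, M.~Glisse, and S.~Oudot.
\emph{The Structure and Stability of Persistence Modules}.
Springer, 2016.

\bibitem[GC17]{GC17}
O.~G\"afvert and W.~Chach\'olski.
Stable invariants for multiparameter persistence.
arXiv:1703.03632, 2017.

\bibitem[GNOW24]{GNOW24}
B.~Giunti, J.~S. Nolan, N.~Otter, and L.~Waas.
Amplitudes in persistence theory.
\emph{J. Pure Appl. Algebra} 228 (2024), 107770. Numbering follows arXiv:2107.09036.

\bibitem[Les15]{Les15}
M.~Lesnick.
The theory of the interleaving distance on multidimensional persistence modules.
\emph{Found. Comput. Math.} 15 (2015), 613--650.

\bibitem[Mil20]{Mil20}
E.~Miller.
Homological algebra of modules over posets.
arXiv:2008.00063, 2020.

\bibitem[PSW21]{PSW21}
F.~Petit, P.~Schapira, and L.~Waas.
A property of the interleaving distance for sheaves.
arXiv:2108.13018, 2021.

\bibitem[SCL$^+$17]{SCL17}
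M.~Scolamiero, W.~Chach\'olski, A.~Lundman, R.~Ramanujam, and S.~\"Oberg.
Multidimensional persistence and noise.
\emph{Found. Comput. Math.} 17 (2017), 1367--1406.

\bibitem[Waa24]{Waa24}
L.~Waas.
Notes on abelianity of categories of finitely encodable persistence modules.
arXiv:2407.08666, 2024.

\end{thebibliography}
\end{document}
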